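# A covering proof of length distortion for volume-preserving Lipschitz maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meier and Rajala proved that an area-preserving Lipschitz map between metric surfaces distorts the length of almost every curve by a bounded factor. We give a one-page proof from the definition of Hausdorff measure, the $5r$-covering lemma and Mazur's lemma. It uses no planar topology and no differentiation, and it works in every metric space of $\sigma$-finite Hausdorff $n$-measure. In a separate section we show that the best constant for surfaces is $L-\sqrt{L^2-1}$.

## 1. Introduction

A *metric surface* is a metric space homeomorphic to a connected 2-manifold without boundary, with $\mathcal H^2$ finite on compact sets. A map $f$ is *volume-preserving* (*area-preserving* if $n=2$) if $\mathcal H^n(f(A))=\mathcal H^n(A)$ for all Borel sets $A$. Following [MR], a property holds for *almost every curve* if there is an $\mathcal H^n$-null set $N$ such that it holds for every rectifiable curve $\gamma$ with $\mathcal H^1(\operatorname{im}\gamma\cap N)=0$.

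**Theorem** (Meier–Rajala [MR, Theorem 1.4]). *Let $f\colon X\to Y$ be an area-preserving $L$-Lipschitz map between metric surfaces, $L\ge1$. There is $C=C(L)>0$ such that, for almost every curve $\gamma$ in $X$,*
$$C\,\ell(\gamma)\le \ell(f\circ\gamma)\le L\,\ell(\gamma).$$

**Previous work.** The theorem answers a question of Meier and Ntalampekos [MN], who obtained such estimates under additional hypotheses on the surfaces. The case $L=1$ for rectifiable spaces is due to Creutz and Soultanis [CS, Proposition 4.1]. The only proofs of the theorem known to me are the two in [MR].

The first combines strong metric differentiability, a separation theorem for plane continua and the coarea inequality to bound from below the area of balls centered on a curve. It then compares a chain of such balls with the upper density theorem in $Y$. It extends to dimension $n$ if one assumes $\mathcal H^n(B(x,r))\ge cr^n$, and the constant then depends on $c$ [MR, Theorem 1.6].

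The second uses the uniformization theorem of Ntalampekos and Romney [NR]. It gives $C(L)=\pi/(8L)$ and, together with [CS], $C(1)=1$.

**What is new.** We show that no lower bound on the measure of balls is needed, and neither are the tools listed above.

**Theorem A.** *Let $n\ge1$, let $X,Y$ be metric spaces, and suppose that $\mathcal H^n$ is $\sigma$-finite on $X$. If $f\colon X\to Y$ is volume-preserving and $L$-Lipschitz, $L\ge 1$, then for almost every curve $\gamma$ in $X$,*
$$20^{-n}L^{1-n}\,\ell(\gamma)\le \ell(f\circ\gamma)\le L\,\ell(\gamma).$$

Metric surfaces are $\sigma$-compact, so Theorem A contains the Meier–Rajala theorem in full. It also answers [MR, Question 1.7], which asks about countably $n$-rectifiable spaces. The order $L^{1-n}$ is optimal, as the linear map $\operatorname{diag}(L,\dots,L,L^{1-n})$ shows.

The idea is to select, from an efficient cover, pieces whose images are far apart. Since $f$ preserves volume, these pieces carry a fixed fraction of the measure. Since their images are far apart, each piece visited by $\gamma$ adds length to $f\circ\gamma$. We then average over scales. Passing from covers to curves by Mazur's lemma is a familiar device in the theory of quasiconformal maps; see [BKR, W].

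Section 2 is the entire proof. Section 3 is independent of it and concerns only the value of the constant. It recovers $C(1)=1$, improves $\pi/(8L)$, and answers the question in [MR] of how far that constant can be improved.

**Theorem B.** *The best constant in the Meier–Rajala theorem is*
$$C_*(L)=L-\sqrt{L^2-1}.$$
*In particular, $C_*(1)=1$ and $C_*(L)>1/(2L)>\pi/(8L)$.*

**Conventions.** The normalization of Hausdorff measure does not affect the statements. We therefore put $\mathcal H^s_\delta(A)=\inf\sum_i(\operatorname{diam}S_i)^s$, the infimum being over countable covers of $A$ by sets of diameter at most $\delta$. This set function is subadditive and increases to $\mathcal H^s$ as $\delta\downarrow0$. It suffices to consider curves defined on compact intervals.

## 2. Proof of Theorem A

The upper bound is immediate. Put $\mu=\mathcal H^n$, $\theta=(20L)^{-n}$ and $c=L\theta$. Call a Borel set $G\subset X$ *good* if
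$$c\,\mathcal H^1(\operatorname{im}\gamma\cap G)\le \ell(f\circ\gamma)\quad\text{for every rectifiable curve }\gamma. \tag{1}$$
In Steps 1 and 2 we show that every Borel set $A$ with $0<\mu(A)<\infty$ contains a good set of positive measure.

**Step 1: selection.** *There are Borel sets $E_k\subset A$ such that*
$$\liminf_{k\to\infty}\mu(E_k)\ge\theta\mu(A) \tag{2}$$
*and, for every rectifiable curve $\gamma$,*
$$\limsup_{k\to\infty}\mathcal H^1(\operatorname{im}\gamma\cap E_k)\le \ell(f\circ\gamma)/L. \tag{3}$$

Let $\delta=1/k$. By the definition of $\mu$, there is a countable partition of $A$ into nonempty Borel sets $S_i$, with numbers $0<r_i\le\delta$, such that
$$\operatorname{diam}S_i\le r_i,\qquad \sum_i r_i^n\le\mu(A)+\delta.$$
Pick $y_i\in f(S_i)$ and let $B_i=B(y_i,2Lr_i)\supset f(S_i)$. The $5r$-covering lemma [H, Theorem 1.2] gives an index set $I$ such that the balls $B_i$, $i\in I$, are disjoint and the balls $5B_i$, $i\in I$, cover $f(A)$. Put $E_k=\bigcup_{i\in I}S_i$. Then
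$$\theta\,\mathcal H^n_{20L\delta}(f(A))\le\sum_{i\in I}r_i^n,\qquad \mathcal H^n_\delta(A)\le\mu(E_k)+\sum_{i\notin I}r_i^n.$$
Adding these inequalities gives
$$\theta\,\mathcal H^n_{20L\delta}(f(A))+\mathcal H^n_\delta(A)\le\mu(E_k)+\mu(A)+\delta.$$
Since $\mathcal H^n(f(A))=\mu(A)$, letting $k\to\infty$ proves (2).

Now let $\Gamma=\operatorname{im}\gamma$ and $J=\{i\in I:S_i\cap\Gamma\ne\emptyset\}$. Suppose that $J$ has at least two elements. Then, for each $i\in J$, the curve $f\circ\gamma$ meets both $\bar B(y_i,Lr_i)$ and the complement of $B_i$, so it has length at least $Lr_i$ inside $B_i$. These balls are disjoint. Hence
$$\sum_{i\in J}r_i\le \ell(f\circ\gamma)/L+\delta,$$
and this also holds if $J$ has at most one element. By subadditivity,
$$\mathcal H^1_\delta(\Gamma)\le\sum_{i\in J}r_i+\mathcal H^1(\Gamma\setminus E_k)\le \ell(f\circ\gamma)/L+\delta+\mathcal H^1(\Gamma)-\mathcal H^1(\Gamma\cap E_k).$$
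Since $\mathcal H^1_\delta(\Gamma)\to\mathcal H^1(\Gamma)<\infty$, this proves (3).

**Step 2: averaging.** The functions $\chi_{E_k}$ are bounded in $L^2(A,\mu)$, so a subsequence converges weakly. By Mazur's lemma, and after passing to a further subsequence, there are finite convex combinations $g_k$ of $\{\chi_{E_j}:j\ge k\}$ that converge $\mu$-almost everywhere. Define $g=\liminf g_k$ at *every* point of $X$. Dominated convergence with (2), and Fatou's lemma with (3), give
$$\int_A g\,d\mu\ge\theta\mu(A),\qquad \int_{\operatorname{im}\gamma}g\,d\mathcal H^1\le\ell(f\circ\gamma)/L$$
for every rectifiable $\gamma$. The Borel set $\{g\ge\theta\}\subset A$ has positive measure by the first inequality, and it is good by the second.

**Step 3: exhaustion.** Take a maximal disjoint family $\{G_j\}$ of good sets of positive measure. Since $\mu$ is $\sigma$-finite, the family is countable, and $N=X\setminus\bigcup_jG_j$ is null by Steps 1 and 2.

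Let $\gamma\colon[a,b]\to X$ be rectifiable with $\mathcal H^1(\operatorname{im}\gamma\cap N)=0$. Let $\nu$ be the finite Borel measure on $[a,b]$ given by $\nu([s,t])=\ell(f\circ\gamma|_{[s,t]})$. If $V\supset\gamma^{-1}(G_j)$ is relatively open, then applying (1) on its component intervals gives $c\,\mathcal H^1(\operatorname{im}\gamma\cap G_j)\le\nu(V)$. By outer regularity we may replace $V$ by $\gamma^{-1}(G_j)$. Summing over $j$, we obtain
$$c\,d(\gamma(a),\gamma(b))\le c\,\mathcal H^1(\operatorname{im}\gamma)\le\sum_j\nu(\gamma^{-1}(G_j))\le\ell(f\circ\gamma).$$
The same holds for every subcurve. Summing over a partition of $[a,b]$ and taking the supremum gives $c\,\ell(\gamma)\le\ell(f\circ\gamma)$. ∎

This completes the proof of Theorem A, and hence of the Meier–Rajala theorem.

## 3. Complement: the best constant

As in the second proof in [MR], we show that curves lie in the rectifiable part of the surface, and we compare norms there. We do this without uniformization.

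Write $|A|$ for Lebesgue measure and $B_p$ for the unit ball of a norm $p$. Call a set *2-rectifiable* if it is covered, up to an $\mathcal H^2$-null set, by countably many Lipschitz images of compact subsets of $\mathbb R^2$. We use the following classical facts.

* **(F1)** [K] A Lipschitz curve has, at almost every $t$, a speed $|\gamma'|(t)$ satisfying
$$d(\gamma(t+a),\gamma(t+b))=|\gamma'|(t)\,|a-b|+o(|a|+|b|).$$
Its length is $\int|\gamma'|$. For an arc length parametrization, the speed is $1$ almost everywhere and preimages of $\mathcal H^1$-null sets are null.
* **(F2)** [K] Let $\phi$ be a Lipschitz map from a compact set $A\subset\mathbb R^2$ to a metric space, and let $\kappa>1$. Then $A$ is a union of Borel sets $A_0,A_1,\dots$ such that $\mathcal H^2(\phi(A_0))=0$ and, on each $A_j$ with $j\ge1$, some norm $p$ satisfies $p(z-w)\le d(\phi(z),\phi(w))\le\kappa\, p(z-w)$. Moreover, $\mathcal H^2$ on $(\mathbb R^2,p)$ is $4/|B_p|$ times Lebesgue measure.
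* **(F3)** [F, 2.10.25], [AO] On a compact space of finite $\mathcal H^2$-measure, almost every level set of a real Lipschitz function has finite $\mathcal H^1$-measure. A continuum of finite $\mathcal H^1$-measure is the image of a Lipschitz curve.
* **(F4)** [F, 2.10.19] If $E$ is Borel and $\mathcal H^2(E)<\infty$, then $\mathcal H^2(E\cap \bar B(x,r))=o(r^2)$ for $\mathcal H^2$-almost every $x\notin E$.
* **(F5)** [N, Chapter V] If a compact subset of the plane separates two points, then one of its components does.

### 3.1. Normed planes

**Lemma 1.** *If norms $p,q$ on $\mathbb R^2$ satisfy $q\le Lp$ and $|B_q|\le|B_p|$, then $q\ge C_*(L)\,p$.*

*Proof.* Let $p(e)=1$ and $\lambda=q(e)$. We may assume $\lambda<L$. Choose a linear functional $\xi$ with $\xi(e)=1$ and $|\xi|\le p$, and put $H=B_q\cap\{\xi>0\}$. The three sets $B_p$ and $\pm(e+(L-\lambda)H)$ lie in $LB_q$. They are disjoint, as the values of $\xi$ show. Hence
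$$|B_p|+(L-\lambda)^2|B_q|\le L^2|B_q|,$$
so $(L-\lambda)^2\le L^2-1$. ∎

### 3.2. Curves lie in the rectifiable part

The second half of the next proof adapts Stepanov's argument on approximate partial derivatives [F, 3.1.4]. See [BW] for a much more general criterion for rectifiability in terms of transversal curves.

**Lemma 2.** *Let $F=(u,v)\colon X\to\mathbb R^2$ be Lipschitz and let $Z\subset X$ be compact. Suppose that, for almost every $s$, each of $Z\cap\{u=s\}$ and $Z\cap\{v=s\}$ is covered by finitely many Lipschitz curves. Then $Z$ contains a 2-rectifiable set $Z'$ with $|F(Z)\setminus F(Z')|=0$.*

*Proof.* Let $Z^u_m$ consist of those $x\in Z$ for which
$$d(x,y)\le m|F(x)-F(y)|\quad\text{whenever } y\in Z,\ u(y)=u(x),\ d(x,y)<1/m.$$
These sets increase with $m$. They are Borel, because $Z\setminus Z_m^u$ is the projection of a $\sigma$-compact subset of $Z\times Z$. Define $Z^v_m$ symmetrically.

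Fix $s$ as in the hypothesis, and suppose that $x\in Z\cap\{u=s\}$ lies in no $Z^u_m$. There are points $y_m\to x$ in $Z\cap\{u=s\}$ with $d(x,y_m)>m|v(x)-v(y_m)|$. Along a subsequence, $y_m=\alpha(a_m)$ for one of the covering curves $\alpha$, and $a_m\to a$. Then $\alpha(a)=x$, and $v\circ\alpha$ does not have a nonzero derivative at $a$. A Lipschitz function of one variable maps the set of such points to a null set.

Thus almost every vertical section of $F(Z\setminus\bigcup_mZ^u_m)$ is null. This set is analytic, hence measurable, so it is null by Fubini's theorem. The same holds for $v$.

Split each $Z^u_m\cap Z^v_m$ into finitely many Borel sets $W$ of diameter less than $1/m$. The measurable sets $A=F(W)$ cover almost all of $F(Z)$. The map $F|_W$ is injective, and its inverse $\phi\colon A\to W$ is $m$-Lipschitz on every horizontal and every vertical line.

Let $A_j$ consist of those $(s,t)\in A$ for which
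$$\big|\{s'\in[s-h,s+h]:(s',t)\notin A\}\big|\le h/3\quad\text{for all }0<h<1/j.$$
By the Lebesgue density theorem and Fubini's theorem, these measurable sets cover almost all of $A$. Suppose that $(s,t),(s',t')\in A_j$ are at distance $h\in(0,1/j)$. The intervals $[s-h,s+h]$ and $[s'-h,s'+h]$ overlap in length at least $h$, so they share a point $s''$ with $(s'',t),(s'',t')\in A$. Passing through these two points gives $d(\phi(s,t),\phi(s',t'))\le3mh$.

Since $W$ is bounded, $\phi|_{A_j}$ is Lipschitz. Let $Z'$ be the union of all the sets $\phi(A_j)$. It is 2-rectifiable by inner regularity of Lebesgue measure. ∎

The next statement is [MR, Corollary 1.9], proved there by uniformization. Our use of separating continua and of the auxiliary path $\beta$ is borrowed from the proof of [MR, Proposition 3.1].

**Lemma 3.** *Every metric surface contains a 2-rectifiable set $R$ such that $\mathcal H^1(\operatorname{im}\gamma\setminus R)=0$ for every rectifiable curve $\gamma$.*

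*Proof.* Let $R_0$ be the union of a maximal disjoint family of compact 2-rectifiable sets of positive measure. The family is countable, and $R_0$ contains almost all of every 2-rectifiable set. Let $R$ consist of $R_0$ and all points $x$ with
$$\limsup_{r\to0}r^{-2}\,\mathcal H^2(R_0\cap \bar B(x,r))>0.$$
By (F4), applied locally, $R\setminus R_0$ is null. By (F1), it suffices to show that $x=\gamma(0)$ lies in $R$ whenever $\gamma\colon[-\varepsilon,\varepsilon]\to X$ satisfies
$$|a-b|-\tfrac1{10}(|a|+|b|)\le d(\gamma(a),\gamma(b))\le|a-b|\quad\text{for all }a,b. \tag{4}$$

After decreasing $\varepsilon$, the curve lies in an open set $U$ homeomorphic to the plane. Join $\gamma(-\varepsilon)$ to $\gamma(\varepsilon)$ by a path $\beta$ in $U\setminus\{x\}$. Let $r$ be so small that $D=\bar B(x,5r)$ is a compact subset of $U$ missing $\beta$. Put
$$u=d(\cdot,\gamma(-r)),\qquad v=d(\cdot,\gamma(r)),\qquad F=(u,v),\qquad Q=[3r,4r]^2.$$

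Fix $(s,t)\in Q$. The sets $\{u\le s\}$ and $\{v\le t\}$ lie in $D$. By (F5), a component $\sigma$ of $\{u=s\}$ separates $\gamma(-r)$ from $\beta$ in $U$. Likewise, a component $\tau$ of $\{v=t\}$ separates $\gamma(r)$ from $\beta$. By (4),
$$\gamma^{-1}(\sigma)\subset(-6r,-4r]\cup[2r,4r),\qquad \gamma^{-1}(\tau)\subset(-4r,-2r]\cup[4r,6r).$$

The curve $\gamma$ joins $\gamma(-r)$ to $\beta$ in both directions, so $\sigma$ contains points $\gamma(a)$ and $\gamma(b)$ with $a\le-4r$ and $2r\le b<4r$. Both $\gamma([-\varepsilon,a])$ and $\gamma([r,b])$ miss $\tau$. Therefore $\tau$ separates $\gamma(a)$ from $\gamma(b)$, and so $\sigma\cap\tau\neq\emptyset$. Also $\operatorname{diam}\sigma\ge r$ by (4), and $\operatorname{diam}\tau\ge r$ by symmetry.

Let $Z\subset D$ consist of the points of $F^{-1}(Q)$ that lie on two continua of diameter at least $r$, with $u$ constant on the first and $v$ constant on the second. We have shown that $F(Z)=Q$. The set $Z$ is compact, because the subcontinua of $D$ form a compact space in the Hausdorff metric.

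A level set of finite $\mathcal H^1$-measure has only finitely many components of diameter at least $r$. By (F3), Lemma 2 therefore applies and gives a 2-rectifiable set $Z'\subset Z$. Since $u$ and $v$ are 1-Lipschitz, $F$ maps any set $S$ into a square of side $\operatorname{diam}S$. Hence
$$\mathcal H^2(R_0\cap D)\ge\mathcal H^2(Z')\ge|Q|=r^2.$$
This holds for all small $r$, so $x\in R$. ∎

### 3.3. Proof of Theorem B

Fix $\kappa>1$ and take $R$ from Lemma 3. Apply (F2) to the maps $\phi$ whose images cover almost all of $R$, and also to the maps $f\circ\phi$. Preimages of null sets under $f$ are null. By taking common refinements and using inner regularity, we cover $R$, up to a null set $N_\kappa$, by countably many sets $P=\phi(A)$ of the following kind. The set $A$ is compact, $|A|>0$, and there are norms $p,q$ such that, for $z,w\in A$,
$$p(z-w)\le d(\phi(z),\phi(w))\le\kappa\,p(z-w),$$
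$$\kappa^{-1}q(z-w)\le d(f(\phi(z)),f(\phi(w)))\le q(z-w).$$

By Steinhaus's theorem, $A-A$ contains a neighborhood of $0$. Hence $q\le\kappa^2Lp$ on $\mathbb R^2$. Moreover,
$$\frac{4|A|}{|B_p|}\le\mathcal H^2(P)=\mathcal H^2(f(P))\le\frac{4|A|}{|B_q|}.$$
Lemma 1 now gives
$$d(f(x),f(y))\ge\kappa^{-2}C_*(\kappa^2L)\,d(x,y)\quad\text{for all }x,y\in P.$$

Let $\gamma$ be parametrized by arc length, with $\mathcal H^1(\operatorname{im}\gamma\cap N_\kappa)=0$. By Lemma 3 and (F1), almost every $t$ is a non-isolated point of some $\gamma^{-1}(P)$. Thus $|(f\circ\gamma)'|\ge\kappa^{-2}C_*(\kappa^2L)$ almost everywhere. Integrate, let $\kappa\downarrow1$ along a sequence, and take the union of the corresponding sets $N_\kappa$. This proves $\ell(f\circ\gamma)\ge C_*(L)\,\ell(\gamma)$ for almost every curve.

For optimality, let $\lambda=C_*(L)$ and define
$$q(z)=|z_1|+|z_2|,\qquad p(z)=\max\{q(z)/L,\ |z_1|/\lambda\}.$$
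Then $|B_p|=2L^2-2(L-\lambda)^2=2=|B_q|$. So the identity $(\mathbb R^2,p)\to(\mathbb R^2,q)$ is area-preserving and $L$-Lipschitz. It multiplies the length of every horizontal segment by exactly $\lambda$. By Fubini's theorem, any null set meets almost every horizontal line in length zero. Hence no larger constant is possible. ∎
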